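\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Unbounded nodal lines of smooth planar Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth, non-degenerate, centred stationary Gaussian field on the plane, with correlations decaying faster than any power of $1/\log|x|$, which almost surely has an unbounded nodal line. Its critical level is $\ell_c=0$, so it percolates at criticality and its phase transition is discontinuous. Fields with these properties can be found arbitrarily close to any smooth isotropic field with decaying correlations, including the random plane wave and the Bargmann--Fock field. The construction does not preserve symmetry under rotation by $\pi/2$, and the problem remains open for fields with this symmetry.
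\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth centred stationary Gaussian field $f$ on $\R^2$, with covariance kernel $\kappa(x)=\mathbb{E}[f(0)f(x)]$. The fields $f$ and $-f$ have the same law, and in the plane positive and negative paths obstruct each other. For this reason it has been expected since the 1970s \cite{dyk,zs,isi} that very mild assumptions should imply the following:
\begin{itemize}
\item For $\ell\le 0$, the set $\{f\le \ell\}$ almost surely has no unbounded component;
\item For $\ell>0$, it almost surely has exactly one.
\end{itemize}
Some assumption is needed to rule out fields that depend on a single coordinate, and the natural one is that $\kappa(x)\to0$ as $|x|\to\infty$. We refer to \cite{bel} for a survey.

\smallskip
Away from $\ell=0$ this picture has been confirmed in great generality. After the early work \cite{ms}, it was proven for classes of positively-correlated fields in \cite{rv,mv}, and then for isotropic fields with no sign condition by Muirhead, Rivera and Vanneuville \cite{mrv}. At $\ell=0$ the prediction is that all nodal domains, and all nodal lines, are bounded. Alexander \cite{al} proved this when $\kappa\ge0$, and Beffara and Gayet \cite{bg} later obtained box-crossing estimates in the presence of symmetry and fast decay. For kernels that change sign, Alexander's analysis left open a `treelike' alternative with an unbounded level line. Muirhead \cite{mui} proved boundedness, without a sign condition, for additive fields $g_1(x_1)+g_2(x_2)$. Boundedness is conjectured in \cite[Conjecture 1.11]{mrv} for all smooth non-degenerate fields with $\kappa\to0$ that are \textit{$D_4$-symmetric}, that is, invariant in law under the symmetries of the square.

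\smallskip
We show here that smoothness, non-degeneracy and decay of correlations are \textit{not} enough to make the nodal lines bounded.

\subsection{Percolation at criticality}
The fields that we construct have the following regularity:

\begin{assumption}\label{a}
The centred stationary Gaussian field $f$ satisfies:
\begin{enumerate}
\item (Smoothness) Almost surely $f\in C^\infty(\R^2)$;
\item (Non-degeneracy) The spectral measure has a density, which is positive almost everywhere;
\item (Decay) There are $c,C>0$ such that $|\kappa(x)|\le C\exp(-(\log|x|)^c)$ for $|x|\ge2$.
\end{enumerate}
\end{assumption}

Such a field is mixing, and any finite family of distinct derivatives of $f$ at given points is non-degenerate. The third condition is stronger than the logarithmic decay conditions in \cite{mrv,mui}.

\begin{theorem}\label{t:main}
There is a field $f$ satisfying Assumption \ref{a} such that, almost surely:
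\begin{itemize}
\item For every $\ell<0$, the set $\{f\le\ell\}$ has no unbounded component;
\item Each of the sets $\{f<0\}$ and $\{f>0\}$ has an unbounded component.
\end{itemize}
In particular $\ell_c=0$, and $\{f=\ell\}$ has an unbounded component if and only if $\ell=0$.
\end{theorem}

\begin{remark}
By stationarity, the probability that the origin lies in an unbounded component of $\{f\le\ell\}$ jumps from zero to a positive value at $\ell=0$. Also, the probability that some nodal loop surrounds $[-R,R]^2$ tends to zero as $R\to\infty$. To our knowledge these are the first planar Gaussian fields with $\kappa\to0$ that have an unbounded nodal line.
\end{remark}

\subsection{Instability of boundedness}
The examples can be taken as close as we wish to the standard models.

\begin{theorem}\label{t:dense}
Let $\kappa_0$ be a smooth $D_4$-symmetric covariance kernel on $\R^2$ that tends to zero at infinity. For every $q\in\mathbb{N}$ and $\varepsilon>0$, the field in Theorem \ref{t:main} can be chosen so that
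\[ \|\kappa-\kappa_0\|_{C^q(\R^2)}\le\varepsilon . \]
\end{theorem}

For the Bargmann--Fock kernel $\kappa_0(x)=e^{-|x|^2/2}$, this shows that Alexander's theorem does not survive uniformly small perturbations of the kernel. For the random plane wave, $\kappa_0(x)=J_0(|x|)$, it shows that boundedness of the nodal lines cannot follow from any criterion that is stable under such perturbations.

\subsection{Related constructions and open questions}
Our construction is not $D_4$-symmetric. It therefore leaves open both the conjecture in \cite{mrv} and the case of the random plane wave; what it shows is that the symmetry hypothesis of that conjecture cannot be dropped. We also do not know whether examples exist with polynomially decaying correlations.

\smallskip
In dimension $d\ge3$, unbounded nodal components are known to exist for a class of positively-correlated fields \cite{drrv}, but there the zero level is supercritical. In the plane, infinite clusters of both colours can coexist in non-Gaussian models. The uniform spanning tree is one example, and H\"aggstr\"om and Mester \cite{hm} built another with finite energy; see \cite{kk} for a recent non-coexistence theorem in the half-plane. Our unbounded domains are, like those of \cite{hm}, chains of corridors of increasing size. The difficulty is that in a Gaussian field we cannot place the corridors by hand, since we control only the covariance.

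\smallskip
Two ideas in the proof have a precedent in \cite{mui}: connectivity is decided by the sum of a maximum and a minimum, and components are confined by rectangles whose sides are found by independent trials. The general scheme, in which each layer draws the next one and corrects the errors of its predecessor, is inspired by the self-simulating constructions of G\'acs \cite{gacs} and of Durand, Romashchenko and Shen \cite{drs}. Theorem \ref{t:main} uses no earlier result on percolation. Theorem \ref{t:dense} uses one result of \cite{mrv}, which is stated in Section \ref{s:low}.

\section{Proof of the main results}\label{s:main}

The field will be a sum of independent layers with increasing scales and decreasing amplitudes. We first describe the mechanism informally.

\smallskip
Suppose that the sum of the first few layers behaves like a standing wave $t(x_1)\cos x_2$. It has horizontal \textit{lanes} of alternating sign, which end at the \textit{slips} $\{t=0\}$, and we suppose that the slips are spaced by a distance $r$. Add a much weaker standing wave with vertical lanes of width $r$. The two ends of an old lane then lie in new lanes of opposite signs, so one of the ends is attached to a new lane of the correct sign. If this can be repeated with summable failure probabilities, unbounded domains of both signs result.

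\smallskip
A standing wave is a sum of two travelling waves of equal amplitude, whereas in a stationary Gaussian field these amplitudes are independent. We obtain standing waves from a non-linear effect. Add to $t(x_1)\cos x_2$ a small periodic function $g(x_1+x_2)$, whose period is much larger than the width of the lanes and much smaller than their length. As we approach a slip, the negative lanes are first cut where $|t|=\max g$, and the positive lanes where $|t|=-\min g$. On large scales $g$ therefore acts like the constant
\[ \tfrac12(\max g+\min g). \]
For a suitable sum of independent Gaussian waves, this quantity is a slowly varying standing wave. In this way each layer draws the next.

\smallskip
Each layer must decorrelate at a finite distance, and this creates errors that the later layers have to correct. To give room for this, every layer draws four standing waves, at four different scales.

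\subsection{Planar preliminaries}
Distances and diameters are taken in the sup norm, and $Q(x,r)=x+[-r,r]^2$. Rectangles and segments are parallel to the axes. A \textit{continuum} is a non-empty compact connected set. Its \textit{width} and \textit{height} are the side lengths of the smallest rectangle $B(K)$ that contains it. A \textit{crossing} of a rectangle or strip is a continuum inside it that meets two opposite sides. For a closed connected set $K$ and $p\in K$, let $K(p,r)$ be the component of $p$ in $K\cap Q(p,r)$. We freely use the following standard facts (see \cite{kur}):
\begin{itemize}
\item (Boundary bumping) We have $\diam K(p,r)\ge\min\{r,\diam K\}$, and a continuum that meets both sides of a strip contains a crossing of it;
\item (Duality) A relatively open subset of a rectangle contains a horizontal crossing if and only if its complement contains no vertical crossing;
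\item (Unicoherence) If a closed subset of a rectangle, or of the plane, separates two points, then so does one of its components.
\end{itemize}
The events below that involve continua are Borel, because the continua in a square form a compact space. Unless stated otherwise, $c$ and $C$ denote positive absolute constants.

\smallskip
A continuous function $H$ is \textit{$(d,\varepsilon)$-neutral} on a set $D$ if every continuum in $D$ of diameter at least $d$ contains a point where $|H|\le\varepsilon$. By boundary bumping, it is enough to check this on the squares $Q(p,d)$, $p\in D$.

\begin{lemma}\label{l:giant}
Let $D$ be a rectangle whose sides are longer than $d$. Let $H$ be $(d,\varepsilon)$-neutral on $D$, and let $h$ be continuous with $h>H+\varepsilon$ on $D$. Then the components of $D\cap\{h\le0\}$ have diameter less than $d$. The set $D\cap\{h>0\}$ has exactly one component of diameter at least $d$, called the \emph{giant}, and it crosses $D$ in both directions.
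\end{lemma}

\begin{proof}
The first claim is immediate, and the crossings exist by duality. Two components of diameter at least $d$ would be separated by a component $K$ of $D\cap\{h\le0\}$. But $D\setminus B(K)$ is connected and meets both of them.
\end{proof}

\subsection{Media}
From now on $\delta$ is the reciprocal of an odd integer, and is smaller than a suitable absolute constant. We set
\[ n=\delta^{-2000},\qquad \sigma=\delta^{200}. \]
No exponent in this paper has been optimised. For $A\in[\delta^7,\delta^{-1}]$ and $z\in\R$, define
\[ g_{A,z}(x)=\begin{cases} A&\text{if }\dist(x_1+x_2-z,\,2n^3\Z)<n^2,\\ -A&\text{otherwise.}\end{cases} \]
The components of $\{g_{A,z}=A\}$ are called \textit{stripes}, and the lines $x_1+x_2\in z+2n^3\Z$ are their \textit{centre lines}. The next definition expresses that adding $g_{A,z}$ to a field has almost no effect on large scales.

\begin{definition}\label{d:medium}
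A continuum $K$ is \textit{$\delta$-low} for a function $F$ if, for every $p\in K$, there are $A_p\in[\delta^7,\delta^{-1}]$ and $z_p\in\R$ such that
\[ F+g_{A_p,z_p}\le-\sigma\quad\text{on }\{x\in K:|x-p|<2n^6\}. \]
A point $x$ is \textit{good} if no continuum in $Q(x,10n^7)$ of diameter at least $(1-\delta^2)n^7$ is $\delta$-low for $F$ or for $-F$.

A \textit{$\delta$-medium} is a continuous centred stationary Gaussian field $F$, with covariance supported in $Q(0,n^8)$, such that each segment of length $n^8$ consists of good points with probability at least $1-\delta^4$.
\end{definition}

Fix a smooth centred stationary complex Gaussian field $\Psi$ on $\R^2$, with i.i.d.\ real and imaginary parts, $\mathbb{E}|\Psi(0)|^2=1$, and covariance supported in $Q(0,1)$. The induction starts from the following:

\begin{proposition}[The first medium]\label{p:base}
Let $F_*$ be a smooth centred stationary $D_4$-symmetric Gaussian field, independent of $\Psi$, with compactly supported covariance; we allow $F_*=0$. For every $s>0$ and all sufficiently large $R$, the field
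\begin{equation}\label{e:base}
 s^{-1}F_*(Rx)+\delta^{-1}\re\big(\Psi(x_1/n^4,x_2/n^8)e^{\ii x_2}\big)
\end{equation}
is a $\delta$-medium.
\end{proposition}

\subsection{The waves in a layer}
Let $\hat\delta\in[\delta/2,\delta]$ be the parameter of the next medium, with corresponding values $\hat n$ and $\hat\sigma$. Let $m$ be a positive integer multiple of $n^{32}$, to be chosen in Proposition \ref{p:low}. Define the scales $r_0=n^7$ and
\[ (r_1,r_2,r_3,r_4)=(\delta^{-3}n^8,\,n^{30},\,n^{32},\,m\hat n^7),\qquad (T_1,T_2,T_3,T_4)=(n^8,\,n^9,\,n^{31},\,m\hat n^5), \]
and set
\[ d_j=(1-\delta^2)r_j,\qquad v_j=\delta^{100+10j},\qquad h_j=\tfrac12\delta^8v_j,\qquad a=\delta^{150},\qquad N=\delta^{-210}. \]

We first define the layer with constant coefficients
\[ \alpha=(\zeta_j,\zeta_j',w_j,u_{j,0},\dots,u_{j,6})_{1\le j\le4}\in\mathbb{C}^{40}. \]
We call $\alpha$ \textit{regular} if all its entries have modulus at most $\delta^{-1/4}$ and, for each $j$,
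\[ \min\{|\zeta_j|,|\zeta'_j|,|w_j|,|u_{j,0}|\}\ge\delta^6,\qquad \max_{1\le\nu\le6}|u_{j,\nu}|\ge\delta^{1/2}. \]
Let
\[ W_j(y)=v_jw_je^{\ii\pi y/r_{j-1}},\qquad Z_j(y)=v_j\Big(u_{j,0}e^{\ii\pi y/r_j}+\delta\sum_{\nu=1}^6u_{j,\nu}e^{\ii\pi(2\nu-1)y/T_j}\Big). \]
Put $(U_j,V_j)=(W_j,Z_j)$ for odd $j$, and $(U_j,V_j)=(Z_j,W_j)$ for even $j$. For $\theta=(\theta_j,\theta'_j)_{j\le4}\in(\R/2\pi\Z)^8$ and $x\in\R^2$, let
\begin{equation}\label{e:gamma}
\Gamma(\theta,x)=\sum_{j=1}^4\re\Big(\zeta_je^{\ii(\theta_j+\theta_j')}+\zeta'_je^{\ii(\theta_j-\theta'_j)}+U_j(x_1)e^{\ii\theta_j}+V_j(x_2)e^{\ii\theta'_j}\Big).
\end{equation}
Let $\Theta(y)$ be the point with coordinates $\theta_j=\pi N^{2j-2}y/n^3$ and $\theta_j'=2\pi N^{2j-1}y/n^3$, and define
\[ G_\alpha(x)=\Gamma(\Theta(x_1+x_2),x). \]
Thus $G_\alpha$ is a sum of $40$ plane waves, one for each entry of $\alpha$, with deterministic weights and frequencies of size at most one.

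\smallskip
Next we describe the standing waves that $G_\alpha$ draws. Assume that $\alpha$ is regular, and let $(\varphi_j,\varphi_j')$ maximise the contribution of $\zeta_j$ and $\zeta_j'$ to \eqref{e:gamma}. Of the two functions $\re(U_j(x_1)e^{\ii\varphi_j})$ and $\re(V_j(x_2)e^{\ii\varphi'_j})$, denote by $t_j$ the one made from $Z_j$ and by $\beta_j$ the one made from $W_j$. Set
\begin{equation}\label{e:b}
 b_j=\tfrac12\big(|t_j+\beta_j|-|t_j-\beta_j|\big)=\operatorname{sgn}(t_j\beta_j)\min\{|t_j|,|\beta_j|\},\qquad b=b_1+\dots+b_4 .
\end{equation}
There are two maximisers, which differ by $(\pi,\pi)$. Exchanging them changes the signs of $t_j$ and $\beta_j$, and does not affect $b_j$.

A \textit{lane} of level $j$ is a closed interval between consecutive zeros of $\beta_j$. It has length $r_{j-1}$, and its \textit{core} is the concentric interval of length $(1-\delta^2/2)r_{j-1}>d_{j-1}$. A \textit{slip} is a zero of $t_j$. We use the same words for the corresponding strips and lines in the plane, so that lanes are horizontal for even $j$ and vertical for odd $j$. A \textit{node} is a zero of the leading term of $t_j$, meaning the term that contains $u_{j,0}$. Nodes are spaced by $r_j$. The \textit{flanks} of a node $y_0$ are the two intervals $y_0\pm[\delta^2r_j/2,\delta^2r_j]$. We record four properties:
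\begin{itemize}
\item[(P1)] $Z_j$ and $t_j$ are $1/T_j$-Lipschitz, while $W_j$ and $\beta_j$ are $1/r_{j-1}$-Lipschitz. In particular $|b_j|\le|t_j|\le\sigma$ within distance $r_{j-1}$ of a slip.
\item[(P2)] We have $|\beta_j|\ge h_j$ on cores, and $\sum_{i>j}|b_i|\le h_j/2$ everywhere.
\item[(P3)] Each interval of length $2T_j$ contains a point where $|t_j|\ge2h_j$. If it lies in a flank, then it also contains a slip.
\item[(P4)] Each closed interval of length $d_j$ contains a flank, and hence a slip.
\end{itemize}
Only (P3) needs an argument. The non-leading part of $t_j$ changes sign under translation by $T_j$, and has a Fourier coefficient of modulus at least $v_j\delta^{3/2}/2$. Hence it takes both values $\pm v_j\delta^{3/2}/2$ on each interval of length $2T_j$. The leading term varies by at most $2\pi v_j\delta^{11/4}$ on such an interval, and has modulus at most $\pi v_j\delta^{7/4}$ on a flank.

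\smallskip
We shall need three results about $G_\alpha$. The first is deterministic.

\begin{proposition}[The drawn pattern]\label{p:mid}
Let $\alpha$ be regular. For each $p\in\R^2$ there are $A\in[\delta^7,\delta^{-1}]$ and $z,z'\in\R$ such that
\[ G_\alpha-b\ge g_{A,z}-\sigma\quad\text{and}\quad b-G_\alpha\ge g_{A,z'}-\sigma\qquad\text{on }Q(p,2n^6). \]
\end{proposition}

Given a $\delta$-medium $F$ and a regular $\alpha$, write
\[ H_j=F+G_\alpha-\sum_{i>j}b_i,\qquad 0\le j\le4. \]
A segment is \textit{$j$-clean} if $H_{j-1}$ is $(d_{j-1},(j+1)\sigma)$-neutral on its $5r_{j-1}$-neighbourhood. The second result says that, at scale $r_j$, the field $F+G_\alpha$ behaves like $\sum_{i>j}b_i$.

\begin{proposition}[Neutrality]\label{p:neutral}
Let $F$ be a $\delta$-medium and let $\alpha$ be regular.
\begin{enumerate}
\item[(i)] For $j=1,2,3$, a given segment of length $20r_j$ is $j$-clean with probability at least $1-20\delta$.
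\item[(ii)] On a given square of side $\exp(n^{17})$, with probability at least $1-e^{-n}$, the function $H_2$ is $(d_2,5\sigma)$-neutral and $H_3$ is $(d_3,5\sigma)$-neutral.
\end{enumerate}
\end{proposition}

The third result shows that the last standing wave can take over the role of $F$. We change units by setting
\[ M=\operatorname{diag}(m,r_3),\qquad \bar H=a^{-1}H_4\circ M,\qquad \bar b=a^{-1}b_4\circ M . \]
In the new units, lanes of level $4$ have width one and nodes are spaced by $\hat n^7$.

\begin{proposition}[Confinement]\label{p:low}
Let $F$ be a $\delta$-medium. One can choose $m\le\exp(n^{16})$ so that, for every regular $\alpha$ and every $x\in\R^2$, the following holds with probability at least $1-\hat n^{-5}$. Let $K\subset Q(x,20\hat n^7)$ be any continuum of diameter at least $\hat n^6$ that is $\hat\delta$-low for $\bar H-\hat\sigma/2$. Then:
\begin{enumerate}
\item[(i)] $\diam K<(1-\delta^2)\hat n^7$.
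\item[(ii)] Let $\gamma\subset B(K)$ be a continuum of width at least $\hat n^6$ on which $\bar H\ge1/\hat\delta$ and $\bar b>0$. Then $\gamma$ is contained in a continuum of height at most $3$ that is disjoint from $K$ and has the same horizontal projection as $K$.
\end{enumerate}
\end{proposition}

Part (ii) says that $K$ cannot make a U-turn around the end of a positive lane. Propositions \ref{p:mid} and \ref{p:neutral} are proven in Section \ref{s:neutral}, and Propositions \ref{p:base} and \ref{p:low} in Section \ref{s:low}.

\subsection{Assembling the layers}
We now let the coefficients vary slowly. Take $m$ from Proposition \ref{p:low}, let $\boldsymbol\alpha$ be a vector of $40$ independent copies of $\Psi$, independent of $F$, and define
\[ G(x)=G_{\boldsymbol\alpha(M^{-1}x/\hat n^8)}(x),\qquad \hat F=a^{-1}(F+G)\circ M . \]
These fields are centred and Gaussian. They are stationary because $\Psi$ is stationary and circularly symmetric.

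\begin{proposition}\label{p:step}
The field $\hat F$ is a $\hat\delta$-medium.
\end{proposition}

\begin{proof}
The covariance of $\hat F$ is supported in $Q(0,\hat n^8)$. Fix a unit segment $\Sigma$. By Gaussian concentration, with probability $1-O(\delta^5)$ all entries of $\boldsymbol\alpha$ and their gradients are bounded by $\delta^{-1/4}$ within distance one of $\Sigma$. On this event, if $q$ given entries all have modulus less than $u$ at some point of $\Sigma$, then they have modulus less than $2u$ at one of $C\delta^{-1/4}/u$ equally spaced points. The latter has probability at most $C\delta^{-1/4}u^{2q-1}$. Taking $(q,u)=(1,\delta^6)$ and $(6,\delta^{1/2})$, we see that with probability $1-O(\delta^5)$ the vector $\boldsymbol\alpha$ is also regular all along $\Sigma$.

Place $\hat n+1$ points $x$ on $\hat n^8\Sigma$ with spacing $\hat n^7$. For each of them, with $\alpha=\boldsymbol\alpha(x/\hat n^8)$, the gradient bound gives
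\begin{equation}\label{e:thaw}
 |\hat F-\bar H|\le Ca^{-1}\delta^{-1/4}/\hat n\le\hat\sigma/2\qquad\text{on }Q(x,20\hat n^7).
\end{equation}
So a continuum in this square that is $\hat\delta$-low for $\hat F$ is $\hat\delta$-low for $\bar H-\hat\sigma/2$. Apply Proposition \ref{p:low}(i) at each $x$, conditionally on $\boldsymbol\alpha$, and use that $-\hat F$ has the law of $\hat F$. Since $1-\delta^2\le1-\hat\delta^2$, the probability that some point of $\hat n^8\Sigma$ is not good is at most $C\delta^5+C\hat n^{-4}\le\hat\delta^4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:dense}]
\textit{Step 1: The field.} For Theorem \ref{t:main} take $F_*=0$. For Theorem \ref{t:dense}, let $F_*$ have covariance $\kappa_*=\kappa_0\,\chi(\cdot/R_0)$, where $\chi$ is a smooth, radial, compactly supported, positive definite function with $\chi(0)=1$. All derivatives of $\kappa_0$ are bounded, so by interpolation they tend to zero at infinity. Hence $\|\kappa_*-\kappa_0\|_{C^q}\le\varepsilon/2$ for large $R_0$.

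Let $\delta_k=(2k+1)^{-5}$ for $k\ge k_0$, where $k_0$ is a large absolute constant, and note that $\sum_k\delta_k^{1/4}<\infty$. Let $F_{k_0}$ be the $\delta_{k_0}$-medium \eqref{e:base}, with $R\ge1$. Proposition \ref{p:step} gives, inductively, independent layers $G_k$ and $\delta_{k+1}$-media
\[ F_{k+1}=a_k^{-1}(F_k+G_k)\circ M_k . \]
Define
\begin{equation}\label{e:fk}
 f_k=F_k+\sum_{i\ge k}a_k\cdots a_{i-1}\;G_i\circ(M_k\cdots M_{i-1})^{-1},\qquad f(x)=sf_{k_0}(x/R).
\end{equation}
Then $f_{k+1}=a_k^{-1}f_k\circ M_k$, so each $f_k$ is $f$ expressed in different units.

The derivatives of $G_i$ of any fixed order have variance bounded uniformly in $i$, and the matrices $M_i^{-1}$ are contractions. The series therefore converges almost surely, locally uniformly together with all its derivatives. For the same reason $f-F_*$, which is independent of $F_*$, has a covariance of $C^q$ norm at most $C(q)s^2$. Taking $s$ small gives the bound in Theorem \ref{t:dense}.

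Each summand in \eqref{e:fk} has compactly supported covariance, and so has a real-analytic spectral density. This gives the non-degeneracy in Assumption \ref{a}. Since $m_i\le\exp(n_i^{16})$, the part of $f_{k_0}$ made of $F_{k_0}$ and the layers $i<k$ has covariance supported in $Q(0,\exp(k^C))$. The remainder has variance at most $Ce^{-k}$. This gives the decay.

\smallskip
\textit{Step 2: Non-zero levels.} By the proof of Proposition \ref{p:step} and the Borel--Cantelli lemma, almost surely the following hold for all large $k$: the origin is good for $F_k$; the vector $\boldsymbol\alpha_k(0)$ is regular; and the entries of $\boldsymbol\alpha_k$ and their gradients are bounded by $\delta_k^{-1/4}$ on $Q(0,1)$. Summing \eqref{e:fk}, we get for all large $k$
\begin{equation}\label{e:tail}
 |f_k-F_k|\le50\delta_k^{-1/4}\qquad\text{on }Q(0,n_k^8).
\end{equation}
Suppose that $\{f\le\ell\}$ has an unbounded component for some $\ell<0$. For large $k$, its image in the units of $f_k$ contains a continuum in $Q(0,10n_k^7)$ of diameter at least $n_k^7$. On this continuum
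\[ F_k\le\frac{\ell}{s\,a_{k_0}\cdots a_{k-1}}+50\delta_k^{-1/4}\le-2/\delta_k . \]
It is therefore $\delta_k$-low, which contradicts the goodness of the origin. By symmetry, the sets $\{f\ge\ell\}$ with $\ell>0$ also have only bounded components.

\smallskip
\textit{Step 3: A chain of lanes within one layer.} Fix a large $k$. We omit the index $k$ from the parameters, mark objects of layer $k+1$ with a hat, and take $\alpha=\boldsymbol\alpha_k(0)$. From \eqref{e:thaw}, and \eqref{e:tail} for $k+1$, we have
\begin{equation}\label{e:frozen}
 |f_k-H_4|\le\delta^{149}\qquad\text{on }MQ(0,20\hat n^7).
\end{equation}
This set contains all the rectangles that appear in the present step.

In every layer, choose the maximisers so that $t_j(0)>0$ for all $j$. Let $\beta_5(x_1)=\hat\beta_1(x_1/m)$; its lanes and cores are those of $\hat\beta_1$, multiplied by $m$. Then for each $j\le4$, the function $\beta_{j+1}$ depends on the same coordinate as $t_j$, and changes sign under translation by $r_j$. Put $\eta=\delta^{1/4}$. Conditionally on the other coefficients, $\arg u_{j,0}$ is uniform, so the nodes of $t_j$ are uniformly distributed modulo $r_j$. By Borel--Cantelli we may thus assume, for each $j\le4$, that
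\begin{equation}\label{e:placed}
\begin{gathered}
|u_{j,0}|\ge\eta,\text{ and the nodes of $t_j$ are at distance at least $3\eta r_j$}\\
\text{from $0$ and from the zeros of $\beta_{j+1}$.}
\end{gathered}
\end{equation}

Call the interval of radius $\eta r_j$ around a node a \textit{window}. Outside the interiors of the windows, the leading term of $t_j$ has modulus at least $2v_j\delta^{1/2}$, and the rest has modulus at most $6v_j\delta^{3/4}$. Hence $|t_j|\ge h_j$ there, and each window contains a slip. Of the two windows on either side of $0$, \textit{exactly one lies in a lane where $\beta_{j+1}\ge0$}. Denote this window by $J_j$, and the core of that lane by $S_{j+1}$. Then $S_{j+1}\subset[-2r_j,2r_j]$, and by \eqref{e:placed} it contains the $\eta r_j$-neighbourhood of $J_j$. The core $S_1$ is supplied by the previous layer, through the rule $\hat S_1=S_5/m$.

At level $j$, we write a rectangle as the range of the variable of $t_j$ times the range of the variable of $\beta_j$. Suppose that $J_j\subset(0,\infty)$; in the other case we reflect the definitions. For $j\le3$ let $y_j$ be the smallest slip in $J_j$, and set
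\[ D_j=[-\eta r_j,\,y_j+r_{j-1}]\times S_j,\qquad E_j=[y_j-r_{j-1},\,y_j+r_{j-1}]\times[-r_j,r_j]. \]
Set also $D_4=[-\eta r_4,\min J_4]\times S_4$ and $E_4=\emptyset$. Since $r_{i-1}\le\eta r_i$ for each $i$, we have $E_j\subset D_{j+1}$ for $j\le3$. We claim that
\begin{equation}\label{e:positive}
 \sum_{i\ge j}b_i\ge h_4/4=\delta^{148}/8\qquad\text{on }D_j\cup E_j .
\end{equation}
Indeed, if $j\le3$ and the first coordinate is within $r_{j-1}$ of $J_j$, then $b_j\ge-\sigma$ and $b_{j+1}\ge h_{j+1}$. At all other points $b_j\ge h_j$. In both cases \eqref{e:positive} follows from (P2).

The rectangle $D_j$ lies within distance $2r_{j-1}$ of a fixed segment of a coordinate axis. The position of $E_j$ depends only on $\alpha$, which is independent of $F_k$. By Proposition \ref{p:neutral}, with part (ii) used for $j=4$, the function $H_{j-1}$ is $(d_{j-1},5\sigma)$-neutral on $D_j$ and on $E_j$ except with probability $O(\delta)$. By Borel--Cantelli we may assume this too. Now \eqref{e:frozen} and \eqref{e:positive} give
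\begin{equation}\label{e:margin}
 f_k-3\delta^{149}>H_{j-1}+5\sigma\qquad\text{on }D_j\cup E_j .
\end{equation}
So Lemma \ref{l:giant} applies to $h=f_k$ on each of these rectangles, with $d=d_{j-1}$. For $j\le3$, the giants of $D_j$ and $E_j$ cross $D_j\cap E_j$ in perpendicular directions, and so they meet. The giant of $E_j$ has diameter $2r_j>d_j$, and so it lies in the giant of $D_{j+1}$. Hence the giants of $D_1,\dots,D_4$ belong to a single component of $\{f_k>0\}$.

\smallskip
\textit{Step 4: Passing to the next layer.} By \eqref{e:margin} and Lemma \ref{l:giant}, the giant of $D_4$ contains a horizontal crossing on which $f_k>3\delta^{149}$, and hence $H_4>a/\hat\delta$. Take a subcontinuum that crosses the last portion of $D_4$ of width $\eta r_4$, and let $\gamma$ be its image under $M^{-1}$. Then $\gamma$ has width $\eta\hat n^7\ge\hat n^6$, and on it $\bar H\ge1/\hat\delta$ and $\bar b>0$. In the usual coordinates,
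\[ \gamma\subset\hat S_1\times[-2,2]\subset D:=\hat S_1\times[-\hat n^7,\hat n^7]\subset\hat D_1 . \]
By Step 3 for layer $k+1$, Lemma \ref{l:giant} applies to $f_{k+1}$ on $D$ with $d=\hat d_0$, and the giant of $D$ lies in that of $\hat D_1$. We show that it contains $\gamma$.

If not, a component $K$ of $D\cap\{f_{k+1}\le0\}$ separates $\gamma$ from the giant in $D$. As $\diam K<\hat d_0$, the set $D\setminus B(K)$ is connected and meets the giant. Hence $\gamma\subset B(K)$, and in particular $\diam K\ge\hat n^6$. Let $p\in K$. Apply Proposition \ref{p:mid}, \eqref{e:frozen} and \eqref{e:positive} to layer $k+1$, and then \eqref{e:thaw}. For some $A$ and $z$, they give on $K\cap Q(p,2\hat n^6)$
\[ 0\ge f_{k+1}\ge F_{k+1}+\hat g_{A,z}-\hat\sigma+\hat\delta^{148}/8-\hat\delta^{149}\ge(\bar H-\hat\sigma/2)+\hat g_{A,z}+\hat\sigma . \]
So $K$ is $\hat\delta$-low for $\bar H-\hat\sigma/2$. By Borel--Cantelli, the conclusion of Proposition \ref{p:low} holds at $x=0$ for all large $k$. Its part (ii) joins $\gamma$, within $D\setminus K$, to both of the vertical lines that bound $B(K)$. At least one of these lines is not a side of $D$. Thus $\gamma$ is joined within $D\setminus K$ to $D\setminus B(K)$, a contradiction.

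\smallskip
Steps 3 and 4 show that, for all large $k$, the giants of the rectangles $D_1$ correspond to subsets of one component of $\{f>0\}$. Their diameters tend to infinity, so this component is unbounded. By symmetry $\{f<0\}$ also has an unbounded component almost surely. By unicoherence, a single component of $\{f=0\}$ separates the two, and it must be unbounded. It is a smooth curve, since by Bulinskaya's lemma \cite[Lemma 11.2.10]{at} almost surely $f$ has no critical point at level zero.
\end{proof}

\section{Neutrality of the standing waves}\label{s:neutral}

This section contains the proofs of Propositions \ref{p:mid} and \ref{p:neutral}. The second of them is where the occasional failures of the medium $F$ are corrected.

\begin{proof}[Proof of Proposition \ref{p:mid}]
Let $\Gamma_j$ be the $j$th summand of \eqref{e:gamma} at $x=p$. The sum of its first two terms has maximum $|\zeta_j|+|\zeta_j'|$, attained at $(\varphi_j,\varphi_j')$ and $(\varphi_j+\pi,\varphi_j'+\pi)$. It has the opposite minimum, attained at $(\varphi_j+\pi,\varphi'_j)$ and $(\varphi_j,\varphi'_j+\pi)$. At distance $u$ from either pair of points, it differs from the corresponding extreme value by at least $c\delta^6u^2$.

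The sum of the last two terms equals $\pm(t_j+\beta_j)$ at the first pair and $\pm(t_j-\beta_j)$ at the second. It is $\delta^{109}$-Lipschitz in the angles. Since $\sup_{u\ge0}(\delta^{109}u-c\delta^6u^2)=O(\delta^{212})$, we obtain
\begin{align*}
\max\Gamma_j&=|\zeta_j|+|\zeta_j'|+|t_j+\beta_j|+O(\delta^{212}),\\
\min\Gamma_j&=-|\zeta_j|-|\zeta_j'|-|t_j-\beta_j|+O(\delta^{212}).
\end{align*}
The four summands depend on disjoint sets of angles. By \eqref{e:b}, the maximum and minimum of $\Gamma(\cdot,p)$ are therefore $b(p)\pm A+O(\delta^{212})$, for some $A\in[\delta^7,\delta^{-1}]$.

The curve $\Theta$ has period $2n^3$, and its successive frequencies have ratio at least $N/2$. Adjusting the angles one at a time, from the slowest to the fastest, shows that it passes within distance $C/N$ of every point of the torus. Choose $z$ and $z'$ so that $\Theta(z)$ and $\Theta(z')$ are this close to a maximiser and a minimiser of $\Gamma(\cdot,p)$. Across a stripe, $\Theta$ moves by at most $CN^7/n=C\delta^{530}$, and $\Gamma$ is $C\delta^{-1/4}$-Lipschitz in $\theta$. Finally, by (P1), replacing $p$ with $x\in Q(p,2n^6)$ changes $\Gamma(\theta,p)$ and $b(p)$ by at most $C/n$. The sum of all these errors is less than $\sigma$.
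\end{proof}

\begin{proof}[Proof of Proposition \ref{p:neutral}]
By Proposition \ref{p:mid}, a continuum on which $H_0<-2\sigma$ is $\delta$-low for $F$, and one on which $H_0>2\sigma$ is $\delta$-low for $-F$. So $H_0$ is $(d_0,2\sigma)$-neutral on $Q(x,10r_0)$ whenever $x$ is good, and a segment of good points is $1$-clean. Since $r_1=\delta^{-3}n^8$, the union bound gives (i) for $j=1$.

\smallskip
Now let $j\in\{1,2,3\}$ and $Q=Q(x,10r_j)$. Write $y$ for the variable of $t_j$, and $y'$ for the variable of $\beta_j$. By a \textit{chord} we mean a segment of length $20r_j$ in $Q$. Divide the range of $y'$ in $Q$ into $80$ intervals of length $r_j/4$, and consider the following event:
\begin{itemize}
\item[($*$)] Each flank contained in the range of $y$ contains a slip whose chord is $j$-clean, and each of the $80$ intervals contains a value of $y'$ whose chord is $j$-clean.
\end{itemize}
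We claim that, on this event, $H_j=H_{j-1}+b_j$ is $(d_j,(j+2)\sigma)$-neutral on $Q$.

Let $K\subset Q$ be a continuum of diameter at least $d_j$. If its $y$-projection has length at least $d_j$, then by (P4) it meets a clean slip, at a point $p$ say. The continuum $K(p,r_{j-1})$ contains a point where $|H_{j-1}|\le(j+1)\sigma$, and $|b_j|\le\sigma$ there by (P1), as required.

Otherwise the $y'$-projection has length at least $d_j$. Then $K$ contains a crossing $K'$ of the strip of width $4r_{j-1}$ centred on a clean chord $\{y'=\text{const}\}$. If $K'$ meets a slip, we argue as before. If not, $t_j$ has constant sign on $K'$. Since $K'$ crosses two adjacent lanes, it contains a continuum of diameter at least $r_{j-1}$ on which $b_j\ge0$, and another on which $b_j\le0$. The first has a point where $H_j\ge-(j+1)\sigma$, and the second has a point where $H_j\le(j+1)\sigma$. The claim follows because $K$ is connected.

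\smallskip
There are at most $C$ intervals in ($*$). By (P3), each offers at least $c\delta^2r_j/T_j$ candidate chords at mutual distance at least $2T_j$. Whether a chord is $j$-clean depends only on $F$ in its $5r_{j-1}$-neighbourhood, and these neighbourhoods are more than $n^8$ apart. The candidates in one interval are therefore independent. If (i) holds for $j$, it follows that
\[ \PP\big(H_j\text{ is not $(d_j,(j+2)\sigma)$-neutral on }Q\big)\le C\exp(-c\delta^2r_j/T_j). \]
For $j=1$ this bound is $Ce^{-c/\delta}$. As $r_2$ is a power of $1/\delta$, a union bound gives (i) for $j=2$. For $j=2$ the bound is at most $C\exp(-cn^{20})$. This gives (i) for $j=3$. It also shows that, with probability at least $1-e^{-n}$, the function $H_2$ is $(d_2,4\sigma)$-neutral on a given square of side $2\exp(n^{17})$. In that case ($*$) holds for $j=3$ and every $x$ in the concentric square of side $\exp(n^{17})$, because all the chords are $3$-clean. This proves (ii).
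\end{proof}

\section{Confinement of low continua}\label{s:low}

It remains to prove Propositions \ref{p:base} and \ref{p:low}. Both rest on the same dichotomy. Where the lanes are stronger than $A$, a low continuum cannot cross the positive lanes. Where they are weaker than $A$, it cannot cross the stripes. At the transition it is trapped. We begin with the first medium, for which the strength of the lanes is explicit.

\begin{proof}[Proof of Proposition \ref{p:base}]
Fix a segment of length $n^8$, and let $U$ be its $20n^7$-neighbourhood. We first check that, with probability tending to one as $R\to\infty$,
\begin{equation}\label{e:star}
 s^{-1}F_*(R\,\cdot)\text{ is $(\sigma^2,\sigma/4)$-neutral on }U .
\end{equation}
This is trivial if $F_*=0$. Otherwise we use \cite[Theorem 1.7]{mrv}, which states the following. Let $F_*$ be a $C^3$-smooth centred stationary $D_4$-symmetric Gaussian field, with covariance tending to zero, such that $(F_*(0),F_*(x),\nabla F_*(0),\nabla F_*(x))$ is non-degenerate for $x\neq0$. Then there is a sequence $R_i\to\infty$ such that, for all $u,k>0$, the probability that $\{F_*\ge u\}$ contains a left-right path in $[0,R_i]\times[0,kR_i]$ tends to zero.

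Our field is non-degenerate because its spectral density is real-analytic. Take $u=s\sigma/4$, and call a square of the grid $R_i\Z^2$ open if a path in $\{|F_*|>u\}$ leads from it to distance $R_i$. For large $i$ these events have arbitrarily small probability, and their range of dependence on the grid is bounded. By a Peierls argument, the largest diameter of a component of $\{|F_*|>u\}$ that meets a unit square has an exponential tail. A union bound over $RU$ gives \eqref{e:star}. We take $R$ so large that \eqref{e:star} fails with probability at most $\delta^5$, and that the covariance of $F_*(R\,\cdot)$ is supported in $Q(0,1)$.

For $y\in n^7\Z$ let $\psi_y(x_1)=\delta^{-1}\Psi(x_1/n^4,y/n^8)$. With probability at least $1-\delta^5$, the following also hold for all arguments that correspond to points of $U$:
\begin{itemize}
\item $|\Psi|$ and $|\nabla\Psi|$ are at most $1/\delta$;
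\item On each interval of length $n^5$, each $|\psi_y|$ takes a value less than $\delta^7$ and a value greater than $1/\delta$.
\end{itemize}
The first follows from Gaussian concentration. For the second, such an interval contains at least $n/3$ points of $2n^4\Z$. These give independent trials, each succeeding with probability at least $\delta^{16}/2$.

Assume these events, and suppose that $K\subset Q(x,10n^7)$ is $\delta$-low for \eqref{e:base}, where $x$ is on the segment and $\diam K\ge n^6$. Fix $p\in K$, and put $A=A_p$ and $K'=K(p,n^6)$. Let $\psi=\psi_y$ with $|y-x_2|\le n^7$, and let $\phi(q)=\re(\psi(q_1)e^{\ii q_2})$. On $Q(x,10n^7)$, the function $\phi$ is $C\delta^{-2}$-Lipschitz and is within $C\delta^{-2}/n$ of the second term in \eqref{e:base}. Moreover $|\psi'|\le C\delta^{-2}n^{-4}$. Applying \eqref{e:star} to $K'(q,\sigma^2)$ for each $q\in K'$, we find that
\begin{equation}\label{e:phi}
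 \phi\le A-\sigma/2\ \text{ on }K',\qquad \phi\le-A-\sigma/2\ \text{ where $K'$ meets a centre line}.
\end{equation}

Suppose that $|\psi(q_1)|=A$ for some $q\in K'$. On $Q(q,10n^3)$ we have $|\psi-\psi(q_1)|<\sigma/2$. By \eqref{e:phi}, the continuum $K'(q,10n^3)$ avoids the centre lines, and also a family of horizontal lines spaced by $2\pi$. This is impossible, as its diameter is at least $10n^3$.

Hence either $|\psi|<A$ on all of $K'$, or $|\psi|>A$ on all of $K'$. In both cases $K'$ has width at most $n^5$. In the first case it avoids the centre lines. In the second it avoids the curves $q_2+\arg\psi(q_1)\in2\pi\Z$, whose slope is at most one. Either way its height is at most $n^5+2n^3$, which contradicts $\diam K'\ge n^6$. The same argument applies to the negative of \eqref{e:base}, so every point of the segment is good.
\end{proof}

For Proposition \ref{p:low} there is a further difficulty. Proposition \ref{p:neutral} describes $H_4$ only up to an error of order $\sigma$, whereas the next medium must be accurate up to $a\hat\sigma$, which is much smaller. We do not attempt to compute the strength of the lanes to this accuracy. We show instead that, at a well-chosen length $m$, it is nearly deterministic and is the same for positive and negative lanes.

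\begin{proof}[Proof of Proposition \ref{p:low}]
\textit{Step 1: The choice of $m$.} Write $\lambda=r_3$. For $y\in\R$, let $G_\alpha^y$ be obtained from $G_\alpha$ by replacing $Z_4(x_1)$ with the constant $Z_4(y)$. It belongs to the translation-invariant set
\[ \Omega=\Big\{\re\sum_{\xi\in\Xi}\omega_\xi e^{\ii\xi\cdot x}:|\omega_\xi|\le1/\delta\Big\}, \]
where $\Xi$ is the set of its frequencies. This set has at most $40$ elements and does not depend on $\alpha$, $y$ or $m$. Every $\omega\in\Omega$ satisfies
\begin{equation}\label{e:sym}
 \omega(x_1+2\lambda,x_2)=\omega(x_1,x_2),\qquad \omega(x_1,x_2+\lambda)=-\omega(x_1,x_2).
\end{equation}
To see this, note that $N$ is odd, and that $\lambda$ is an odd multiple of each of $n^3$, $r_0,\dots,r_3$ and $T_1,T_2,T_3$. The first identity follows at once. Adding $\lambda$ to $x_2$ changes the signs of $e^{\ii\theta_j}$ and of each term of $V_j$, and leaves $e^{\ii\theta_j'}$ and $U_j$ unchanged. This gives the second.

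For $l>0$ and $\omega\in\Omega$, let $X_l(\omega)$ be the supremum of $\min_\gamma(F+\omega)$ over the horizontal crossings $\gamma$ of $[0,l]\times[0,3\lambda]$, truncated to $[-1,1]$. Let $\mu_l(\omega)$ be its smallest median. It is non-increasing in $l$, and $1$-Lipschitz in $\omega$ for the uniform norm.

Put $\epsilon=a\hat\sigma/100\ge\delta^{351}$. The set $\Omega$ has an $\epsilon$-net with at most $(C/(\delta\epsilon))^{80}\le\epsilon n^{15}/2$ elements. The sum of $\mu_l$ over this net is non-increasing in $l$, and varies by at most $\epsilon n^{15}$ in total. Hence for some $i\le n^{15}$ it decreases by at most $\epsilon$ between $l=\lambda\hat n^{20i}$ and $l=\lambda\hat n^{20(i+1)}$. We take $m=\lambda\hat n^{20i}\le\exp(n^{16})$. Then
\[ \mu_{m\hat n^{20}}(\omega)\ge\mu_m(\omega)-3\epsilon\qquad\text{for all }\omega\in\Omega. \]

Let $l$ be a multiple of $\lambda$. A crossing of length $l'$ contains crossings of $\lfloor l'/2l\rfloor$ translates of $[0,l]\times[0,3\lambda]$ by multiples of $2l$. By \eqref{e:sym} and the finite range of $F$, it follows that $X_{l'}$ is at most the minimum of $\lfloor l'/2l\rfloor$ independent copies of $X_l$. Using this for $(l,l')=(m,m\hat n)$ and for $(6m\hat n^4,m\hat n^{20})$, we obtain
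\begin{equation}\label{e:conc}
 \PP\big(X_{m\hat n}>\mu_m\big)\le2^{-\lfloor\hat n/2\rfloor},\qquad \PP\big(X_{6m\hat n^4}<\mu_m-3\epsilon\big)\le C\hat n^{-16},
\end{equation}
uniformly in $\omega\in\Omega$.

\smallskip
\textit{Step 2: The good event.} We now use the units of $\bar H$, and lanes and slips are those of level $4$. Put $\rho=\hat n^4$, and let $I_y=[y-3\rho,y+3\rho]$ for $y\in\rho\Z$. A lane $S$ is \textit{positive at $y$} if $\bar b\ge0$ on $\{y\}\times S$, and \textit{negative} otherwise. If $y$ is itself a slip, we instead declare alternate lanes to be positive. Let $S^*$ be the union of $S$ and the two adjacent lanes.

Let $S$ be positive at $y$. Translate $G_\alpha^{my}$ so that the lower left corner of $M(I_y\times S^*)$ is at the origin, and call the result $\omega_y$. By \eqref{e:sym} it does not depend on $S$. Define the \textit{strength}
\[ \mu(y)=a^{-1}\mu_m(\omega_y). \]
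With probability at least $1-\hat n^{-5}$, the following hold, where (E2) and (E3) concern all the rectangles $I_y\times S^*$ contained in $Q(x,30\hat n^7)$:
\begin{itemize}
\item[(E1)] On $MQ(x,30\hat n^7)$, the function $H_2$ is $(d_2,5\sigma)$-neutral and $H_3$ is $(d_3,5\sigma)$-neutral.
\item[(E2)] If $\mu(y)>0$ and $S$ is positive at $y$, then $I_y\times S^*$ has a horizontal crossing on which $\bar H\ge\mu(y)-\hat\sigma/4$.
\item[(E3)] If $\mu(y)\le1/\hat\delta$ and $S$ is negative at $y$, then $I_y\times S^*$ contains no continuum of width at least $2\hat n$ on which $\bar H\le-\mu(y)-\hat\sigma/4$.
\end{itemize}
Indeed, (E1) follows from Proposition \ref{p:neutral}(ii). For the others, $|G_\alpha-G_\alpha^{my}|\le3/\hat n\le\epsilon$ on $M(I_y\times\R)$, and the conditions on $\mu(y)$ make the truncation irrelevant. There are at most $C\hat n^{10}$ rectangles, so by \eqref{e:conc} the probability that (E2) fails is at most $C\hat n^{-6}$. A continuum as in (E3) crosses a rectangle $(y-3\rho+2i+[0,\hat n])\times S^*$ with $i\in\Z$. By \eqref{e:sym}, and since $F$ is stationary and symmetric, the field $-(F+G_\alpha^{my})$ seen from the corresponding corner has the law of $F+\omega_y$. So (E3) fails with probability at most $C\hat n^{14}2^{-\hat n/2}$.

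From now on we assume (E1)--(E3), and all sets considered lie in $Q(x,25\hat n^7)$. Put $\tau=5\sigma/a=5\delta^{50}$. Since $m\ge r_3$, (E1) implies that
\begin{equation}\label{e:barneutral}
 \bar H-\bar b\text{ is $(1-\delta^2,\tau)$-neutral.}
\end{equation}
By (P1), the function $a^{-1}t_4(m\,\cdot)$ varies by at most $\tau$ on each $I_y$. We draw two conclusions:
\begin{itemize}
\item[(a)] If $I_y$ contains a slip, then $\bar H$ is $(1,2\tau)$-neutral on $I_y\times\R$. By (E2), it follows that $\mu(y)\le3\tau<\hat\delta^7$.
\item[(b)] Every interval of length $3\hat n^5$ contains some $y\in\rho\Z$ with $\mu(y)>1/\hat\delta$.
\end{itemize}
For (b), use (P3) to find $y$ such that $|t_4|\ge h_4$ on $mI_y$. On the product of $I_y$ with the core of a negative lane, we have $\bar b\le-h_4/a=-\delta^{-2}/2$. By \eqref{e:barneutral} and Lemma \ref{l:giant}, this rectangle has a horizontal crossing on which $\bar H<-\delta^{-2}/4$. This contradicts (E3) unless $\mu(y)>1/\hat\delta$.

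\smallskip
\textit{Step 3: Crossings of the same lane can be joined.} We prove:
\begin{itemize}
\item[(c)] Let $J$ be an interval of length $10$ with no slip, and let $S$ be a lane such that $\bar b\ge0$ on $J\times S$. Any two horizontal crossings of $J\times S^*$ on which $\bar H\ge\hat\delta^7/2$ are joined by a path in $J\times S$ on which $\bar H>-2\tau$.
\end{itemize}
For this step only we return to the old units, so that $J$ has length $10m$ and $S$ has length $r_3$. On $J\times S$ we have $H_4\ge H_3$, so Lemma \ref{l:giant} applies there to $h=H_4+6\sigma$ with $d=d_3$. It is enough to show that the giant meets every horizontal crossing $\gamma$ of $J\times S^*$ on which $H_4\ge20\sigma$.

Recall that $H_4=H_2+b_3+b_4$. We first find $q\in\gamma$ with
\begin{equation}\label{e:q}
 b_4(q)-|t_3(q_2)|\ge10\sigma .
\end{equation}
If $\gamma$ meets a slip of level $3$ at a point $p$, then $\gamma(p,r_2)$ contains a point $q$ where $|H_2|\le5\sigma$ and $|t_3|\le\sigma$, and \eqref{e:q} follows. Otherwise $t_3$ has constant sign on $\gamma$. The lanes of level $3$ are vertical, so $\gamma$ crosses the core of one in which $\beta_3$ has the opposite sign. This gives a point $q$ where $|H_2|\le5\sigma$, and hence $b_4-\min\{|t_3|,|\beta_3|\}\ge15\sigma$. By (P2) we have $|\beta_3|>b_4$ there, and \eqref{e:q} follows again.

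By (P1), on $D'=J\times[q_2-r_2,q_2+r_2]$ each of $t_3$, $t_4$ and $\beta_4$ is within $\sigma$ of its value at $q$. Hence $b_4>|b_3|$ on $D'$. It follows that $D'\subset J\times S$ and that $H_4\ge H_2$ on $D'$. Lemma \ref{l:giant} now applies to $h$ on $D'$ with $d=d_2$. The giant of $D'$ contains $\gamma(q,r_2)$. It has diameter $10m>d_3$, and so it lies in the giant of $J\times S$. This proves (c).

\smallskip
\textit{Step 4: The continuum stays where the lanes are strong.} Let $K$ be as in the statement. For each $p\in K$ we have
\begin{equation}\label{e:low}
 \bar H+\hat g_{A_p,z_p}\le-\hat\sigma/2\qquad\text{on }K\cap Q(p,\hat n^6),
\end{equation}
where $A_p\in[\hat\delta^7,1/\hat\delta]$. We claim that
\begin{equation}\label{e:strong}
 \mu(y)>A_p\qquad\text{whenever }p\in K,\ y\in\rho\Z\text{ and }|y-p_1|\le\rho .
\end{equation}
Fix $p$, and put $A=A_p$ and $K'=K(p,\hat n^6)$. Stripes are those of $\hat g_{A_p,z_p}$. We first make two observations.

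If $\mu(y)>A$, then every subcontinuum of $K'$ in $I_y\times\R$ has height less than $5$. Indeed, by \eqref{e:low} it is disjoint from the crossings in (E2), and every interval of length $5$ contains $S^*$ for some positive lane $S$.

If $\mu(y)\le A$, then $K'$ has no point $q$ on a centre line with $|q_1-y|\le2\rho$. Otherwise $K''=K'(q,\hat n^2/3)$ would lie in a stripe and in $I_y\times\R$, and on it $\bar H\le-A-\hat\sigma/2<-2\tau$. By (a), the interval $I_y$ would contain no slip, and by \eqref{e:barneutral} the continuum $K''$ could not cross a positive lane. It would then lie in $I_y\times S^*$ for a negative lane $S$, and have width at least $\hat n^2/3$. This contradicts (E3).

Call $q\in K'$ \textit{strong} if $\mu(y)>A$ for some $y\in\rho\Z$ with $|y-q_1|\le\rho$, and \textit{weak} if $\mu(y)\le A$ for some such $y$. The strong points and the weak points form closed sets that cover $K'$. If $q$ were both, then $K'(q,\rho)$ would have height less than $5$ and width at least $\rho$, by the first observation. It would then meet a centre line, contrary to the second. Since $K'$ is connected, one of the two sets is empty.

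Suppose that there are no strong points. By (b), $K'$ has width at most $3\hat n^5$, so its height is at least $\hat n^6$. It then meets a centre line at a weak point, which is impossible. Hence there are no weak points, and \eqref{e:strong} follows.

\smallskip
\textit{Step 5: Conclusion.} Let $I$ be the horizontal projection of $K$, and let $Y$ be the set of $y\in\rho\Z$ within distance $\rho$ of $I$. By \eqref{e:strong} and (a), none of the intervals $I_y$, $y\in Y$, contains a slip. So (P4) shows that $K$ has width less than $(1-\delta^2)\hat n^7$. Moreover, the positive lanes are the same for all $y\in Y$.

Fix a positive lane $S$. For $y\in Y$, (E2) provides a horizontal crossing $\gamma_y$ of $[y-\rho,y+\rho]\times S^*$ on which
\[ \bar H\ge\mu(y)-\hat\sigma/4\ge\hat\delta^7/2 . \]
It is disjoint from $K$, since a common point $p$ would satisfy $\bar H(p)\le A_p-\hat\sigma/2$, contrary to \eqref{e:strong}.

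Let $y,y+\rho\in Y$ and $D=[y,y+\rho]\times S^*$. Any two horizontal crossings of $D$ on which $\bar H\ge\hat\delta^7/2$ can be joined by a path in $D\setminus K$. This is clear if $K\cap D=\emptyset$. Otherwise take $p\in K\cap D$. A stripe of $\hat g_{A_p,z_p}$ contains a rectangle $J\times S^*\subset D$ with $|J|=10$. The path given by (c) satisfies $\bar H+\hat g_{A_p,z_p}>A_p-2\tau>0$, and so it avoids $K$ by \eqref{e:low}.

Joining consecutive crossings $\gamma_y$ in this way, we obtain a continuum in $\R\times S^*$ that is disjoint from $K$ and whose horizontal projection contains $I$. Hence $K$ does not cross $\R\times S^*$. As $S$ was arbitrary, $K$ has height less than $5$. This proves (i).

Finally, let $\gamma$ be as in (ii). It is disjoint from $K$ by \eqref{e:low}, and it lies in $I\times S$ for a positive lane $S$. Choose $y\in Y$ such that the horizontal projection of $\gamma$ contains $[y-\rho,y+\rho]$. As above, $\gamma$ can be joined to $\gamma_y$ in $([y,y+\rho]\times S^*)\setminus K$. The crossings $\gamma_{y'}$ with $y'\ge y$, together with the paths joining them, form a continuum in $\{x_1\ge y-\rho\}$ that extends beyond $\max I$. By boundary bumping, the component of $\gamma_y$ in its intersection with $I\times S^*$ reaches the line $x_1=\max I$. The crossings with $y'\le y$ lead in the same way to $x_1=\min I$. The union of these pieces is the continuum required in (ii).
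\end{proof}

\end{document}
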